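\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\sech}{sech}

\title[Consistency in Tensor Ising Models]{A Short Proof of $\sqrt N$-Consistency in Tensor Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $p$-tensor Ising model is an exponential family for $N$ binary variables that interact in groups of size $p$. Mukherjee, Son, and Bhattacharya proved that the maximum pseudolikelihood estimate of its natural parameter, computed from one sample, is $\sqrt N$-consistent when the log-partition function grows at least linearly and the norm of the local interaction matrix has a bounded fourth moment. We give a short, self-contained proof of this theorem. The pseudolikelihood score is controlled by one integration by parts and one Taylor expansion, and its slope by a scalar inequality. The proof needs only a second moment in place of the fourth. It also applies to sparse hypergraphs whose degrees are bounded only in mean square.
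\end{abstract}

\maketitle

\section{Introduction}

The Ising model is a standard description of dependent binary data on a network. Often only one configuration is observed, and the strength of the dependence has to be estimated from it. The likelihood is hard to use for this purpose, because its normalizing constant is a sum of exponentially many terms. Besag's pseudolikelihood \cite{besag74,besag75} does not involve this constant. Chatterjee \cite{chatterjee} showed that, for pairwise interactions, the maximum pseudolikelihood (MPL) estimate is $\sqrt N$-consistent under two mild conditions, which allow low and critical temperatures.

Mukherjee, Son, and Bhattacharya \cite{MSB} extended this result to interactions among $p\geq 2$ variables at a time. Let $\bm J_N=((J_{i_1\ldots i_p}))_{1\leq i_1,\ldots,i_p\leq N}$ be a real tensor. As in \cite{MSB}, we assume throughout that its entries are invariant under permutations of the indices and vanish when two indices coincide. The {\it $p$-tensor Ising model} with parameter $\beta\geq 0$ is the distribution on $\cC_N:=\{-1,1\}^N$ given by
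\begin{equation}\label{eq:model}
\p_\beta(\bm x)=2^{-N}e^{\beta H_N(\bm x)-F_N(\beta)},\qquad
H_N(\bm x):=\sum_{1\leq i_1,\ldots,i_p\leq N}J_{i_1\ldots i_p}x_{i_1}\cdots x_{i_p},
\end{equation}
where the {\it log-partition function} $F_N(\beta)$ makes the total mass equal to one. The main theorem of \cite{MSB} gives general conditions under which the MPL estimate of $\beta$ is $\sqrt N$-consistent. It is the source of the consistency results in that paper for the $p$-spin Sherrington--Kirkpatrick (SK) model and for hypergraph stochastic block models.

In this paper we give a short proof of that theorem, under a weaker hypothesis (Theorem \ref{thm:main}). As in \cite{chatterjee,MSB}, the task is to show that the pseudolikelihood score is $O(\sqrt N)$ at the true parameter and that its slope is of order $N$. Three observations shorten the work.
\begin{itemize}
\item[(1)] Up to scaling, the score is the Hamiltonian minus $\sum_j\psi(h_j)$, where the $h_j$ are the local fields and $\psi(u)=u\tanh u$. The first two derivatives of $\psi$ are bounded, so a single Taylor expansion describes the effect of flipping a spin.
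\item[(2)] Integration by parts expresses the second moment of the score through these flips, with weights $h_i\sech^2h_i$. The weights are bounded, however large the fields are.
\item[(3)] The slope is bounded below in terms of the Hamiltonian by summing a scalar inequality over the sites. That the Hamiltonian is of order at least $N$ can be read directly from \eqref{eq:model}.
\end{itemize}

\subsection{Related Work on Pseudolikelihood Estimation}

The closest earlier proofs are those in \cite{chatterjee} and \cite[Section 3]{MSB}. Both bound the score by the method of exchangeable pairs. They split the effect of a flip into three terms by the product rule, and then split the third term again and estimate several auxiliary bilinear forms. For $p=2$, Chen, Sen, and Wu \cite[Lemma 2.1]{CSW} replace exchangeable pairs by a cavity computation of the pairwise covariances, which applies to a more general class of statistics. For the slope, Chatterjee uses the Paley--Zygmund inequality, together with three lemmas on the lower tail of the Hamiltonian. The argument in \cite{MSB}, following Bhattacharya and Mukherjee \cite{BM}, perturbs the parameter, truncates the local fields, and uses the score estimate a second time.

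Several ingredients below are not new. The integration by parts formula \eqref{eq:ibp} is standard. It is a form of Callen's identity \cite{callen}, and is equivalent to the exchangeable pair identity used in \cite{chatterjee,MSB}. The idea of bounding the linear Taylor term by an operator norm, and the remainder by the squared entries of the matrix, is Chatterjee's. So is the idea that a large Hamiltonian forces many local fields to be of moderate size \cite[Lemma 2.2]{chatterjee}. The tail bound \eqref{eq:energy} is the Chernoff bound of \cite[Section 3.2]{MSB}, with the parameter moved all the way to zero. What we add is the arrangement (1)--(3), which removes the case-by-case estimates and the auxiliary lemmas and lowers the required moment.

Other work on higher-order models treats joint estimation of several parameters \cite{DDP,MSW} and limiting distributions \cite{deb}. These papers assume that the absolute row sums of the tensor are bounded. This excludes the SK model, so their results do not contain the theorem considered here.

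\section{Statements of the Main Results}\label{sec:statements}

We state the consistency theorem in Section \ref{sec:rate}, and a consequence of its proof for sparse hypergraphs in Section \ref{sec:application}. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the operator norm of a matrix.

\subsection{Rate of Consistency of the MPL Estimator}\label{sec:rate}

Let $\bm X\sim\p_\beta$, and put
\[
m_i(\bm x):=\sum_{1\leq i_2,\ldots,i_p\leq N}J_{ii_2\ldots i_p}x_{i_2}\cdots x_{i_p}.
\]
Neither $m_i(\bm x)$ nor $H_N(\bm x)-p\,x_im_i(\bm x)$ depends on $x_i$. Therefore
\begin{equation}\label{eq:conditional}
\p_\beta\big(X_i=\pm1\,\big|\,(X_j)_{j\neq i}\big)=\frac{e^{\pm p\beta m_i(\bm X)}}{2\cosh(p\beta m_i(\bm X))}.
\end{equation}
The pseudolikelihood is the product of these conditional probabilities at the observed spins. Setting its logarithmic derivative equal to zero leads to the MPL estimate
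\begin{equation}\label{eq:mple}
\hat\beta_N(\bm X):=\inf\Big\{b\geq0:\ H_N(\bm X)=\sum_{i=1}^Nm_i(\bm X)\tanh\big(p\,b\,m_i(\bm X)\big)\Big\},
\end{equation}
with $\inf\emptyset=\infty$. The role of the coupling matrix of the pairwise model is played by the following object.

\begin{defn}[\cite{MSB}]
The {\it local interaction matrix} at $\bm x\in\cC_N$ is the symmetric $N\times N$ matrix $\bm J_N(\bm x)$ with entries
\[
J_{ij}(\bm x):=\sum_{1\leq i_3,\ldots,i_p\leq N}J_{iji_3\ldots i_p}x_{i_3}\cdots x_{i_p}.
\]
For $p=2$ it is the matrix $\bm J_N$ itself.
\end{defn}

\begin{thm}\label{thm:main}
Let $p\geq2$ and $\beta>0$, and suppose that the $p$-tensors $\{\bm J_N\}_{N\geq1}$ satisfy
\begin{enumerate}
\item[$(1)$] $\sup_{N\geq1}\e_\beta\big[\|\bm J_N(\bm X)\|^2\big]<\infty$,
\item[$(2)$] $\liminf_{N\to\infty}\frac1NF_N(\beta)>0$.
\end{enumerate}
Then $\hat\beta_N(\bm X)$ is $\sqrt N$-consistent: for every $\delta>0$ there is an $M<\infty$ such that
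\[
\p_\beta\big(\sqrt N\,|\hat\beta_N(\bm X)-\beta|\leq M\big)>1-\delta
\]
for all sufficiently large $N$.
\end{thm}

The theorem in \cite[Section 2.1]{MSB} is the same statement with the fourth moment in condition (1). It follows from Theorem \ref{thm:main} by the Cauchy--Schwarz inequality. The case $p=2$ is \cite[Theorem 1.1]{chatterjee}.

\subsection{Application to Sparse Hypergraphs}\label{sec:application}

The proof uses only three simple properties of the operator norm, listed in \eqref{eq:kappa}. They are shared by other quantities, which can stay bounded when the operator norm does not.

\begin{cor}\label{cor:sparse}
Let $\bm J_N$ be the $0$--$1$ adjacency tensor of a $p$-uniform hypergraph on $\{1,\ldots,N\}$, with edge set $E_N$ and degrees $d_1,\ldots,d_N$. If
\[
\sup_{N\geq1}\frac1N\sum_{i=1}^Nd_i^2<\infty\qquad\text{and}\qquad\liminf_{N\to\infty}\frac{|E_N|}{N}>0,
\]
then $\hat\beta_N(\bm X)$ is $\sqrt N$-consistent at every $\beta>0$.
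\end{cor}

\begin{example}
For large $N$, take $\lfloor\sqrt N\rfloor$ edges that contain the vertex $1$ and are otherwise disjoint, and add as many disjoint edges as possible on the remaining vertices. Then $\sum_id_i^2\leq2N$ and $|E_N|\sim N/p$, so the corollary applies. For every $\bm x$, however, the first row of $\bm J_N(\bm x)$ has at least $\lfloor\sqrt N\rfloor$ entries of modulus at least one. Hence no positive moment of $\|\bm J_N(\bm X)\|$ is bounded.
\end{example}

\subsection{Organization}

Section \ref{sec:proof} contains the whole proof of Theorem \ref{thm:main}, and uses no result from the papers cited above. Corollary \ref{cor:sparse} is deduced in Section \ref{sec:pfcor}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We state two lemmas, derive the theorem from them, and then prove them in Sections \ref{sec:pfscore} and \ref{sec:pfslope}. We usually omit the argument $\bm x$. Inside $\p_\beta$ and $\e_\beta$, all functions are evaluated at $\bm X$.

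To absorb the constants, set
\[
h_i:=p\beta\,m_i(\bm x),\qquad \bm A:=p(p-1)\beta\,\bm J_N(\bm x),\qquad \kappa:=\|\bm A\|.
\]
By the definitions, $\sum_ix_ih_i=p\beta H_N$ and $\bm A\bm x=(p-1)\bm h$. Since $\|\bm x\|^2=N$ and each column of $\bm A$ has norm at most $\kappa$, we have, for all $\bm u,\bm v\in\R^N$,
\begin{equation}\label{eq:kappa}
\sum_{i}h_i^2\leq N\kappa^2,\qquad \sum_{i,j}A_{ij}^2\leq N\kappa^2,\qquad |\bm u^\top\bm A\bm v|\leq N\kappa\,\|\bm u\|_\infty\|\bm v\|_\infty.
\end{equation}
By conditions (1) and (2), there are constants $K<\infty$ and $c>0$ such that
\begin{equation}\label{eq:constants}
\e_\beta[\kappa^2]\leq K\qquad\text{and}\qquad F_N(\beta)\geq2cN
\end{equation}
for all large $N$. We consider only such $N$.

Define the rescaled score $S_r$, for $r\geq 0$, and the quantity $V$ by
\[
S_r:=\sum_{i=1}^Nh_i\big(x_i-\tanh(rh_i)\big),\qquad V:=\sum_{i=1}^Nh_i^2\sech^2(2h_i).
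\]
Then \eqref{eq:mple} says that $\hat\beta_N/\beta=\inf\{r\geq0:S_r=0\}$. The function $r\mapsto S_r$ is smooth and nonincreasing, and
\begin{equation}\label{eq:slope}
\frac{\mathrm d}{\mathrm dr}S_r=-\sum_{i=1}^Nh_i^2\sech^2(rh_i)\leq-V\qquad\text{for }0\leq r\leq2.
\end{equation}
The first lemma shows that the score is small at the true parameter, and the second that it is steep there.

\begin{lem}\label{lem:score}
$\e_\beta[S_1^2]\leq(p+1+2K)N$.
\end{lem}

\begin{lem}\label{lem:slope}
For every $L\geq1$,
\[
\p_\beta\Big(V\leq\frac{cN}{L\cosh^2(2L)}\Big)\leq e^{-cN}+\frac{1+K}{cL}.
\]
\end{lem}

Fix $\delta>0$. By Chebyshev's inequality and the two lemmas, there are constants $T,\varepsilon>0$ such that, for large $N$, the event
\[
|S_1|\leq T\sqrt N\qquad\text{and}\qquad V>\varepsilon N
\]
has probability greater than $1-\delta$. Let $t:=T/(\varepsilon\sqrt N)$, which is at most $1$ for large $N$. On this event $tV>|S_1|$, so \eqref{eq:slope} gives
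\[
S_{1+t}\leq S_1-tV<0<S_1+tV\leq S_{1-t}.
\]
Thus $r\mapsto S_r$ has a zero, and all its zeros lie in $(1-t,1+t)$. Hence $|\hat\beta_N-\beta|\leq\beta t$, which proves Theorem \ref{thm:main} with $M=\beta T/\varepsilon$. \qed

\subsection{Proof of Lemma \ref{lem:score}}\label{sec:pfscore}

Let $\bm x^{(i)}$ be $\bm x$ with the sign of $x_i$ reversed, and for $f:\cC_N\to\R$ put
\[
\partial_if(\bm x):=\tfrac12x_i\big(f(\bm x)-f(\bm x^{(i)})\big).
\]
With the other spins fixed, $f$ is an affine function of $x_i$ with slope $\partial_if$. For a multilinear polynomial this is the usual partial derivative, so $\partial_i(\beta H_N)=h_i$ and $\partial_ih_j=A_{ij}$.

Given the other spins, $h_i$ is constant, and by \eqref{eq:conditional} the spin $X_i$ has mean $\tanh h_i$ and variance $\sech^2h_i$. Its conditional covariance with $f$ is therefore $(\sech^2h_i)\,\partial_if$. Multiplying by $h_i$ and taking expectations,
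\begin{equation}\label{eq:ibp}
\e_\beta\big[h_i(X_i-\tanh h_i)f\big]=\e_\beta[w_i\,\partial_if],\qquad\text{where }w_i:=h_i\sech^2h_i.
\end{equation}
Taking $f=S_1$ and summing over $i$ gives
\begin{equation}\label{eq:second}
\e_\beta[S_1^2]=\e_\beta\Big[\sum_{i=1}^Nw_i\,\partial_iS_1\Big].
\end{equation}

Now write $S_1=p\beta H_N-\sum_j\psi(h_j)$ with $\psi(u):=u\tanh u$. We have $\psi'(u)=\tanh u+u\sech^2u$ and $\psi''(u)=2(1-u\tanh u)\sech^2u$. The inequalities $\cosh^2u\geq1+u^2\geq2|u|$ show that
\begin{equation}\label{eq:bounds}
|w_i|\leq\tfrac12,\qquad w_ih_i\leq1,\qquad|\psi'|\leq2,\qquad|\psi''|\leq2.
\end{equation}
Flipping $x_i$ changes $h_j$ to $h_j-2x_iA_{ij}$. By Taylor's theorem,
\[
\partial_i\big[\psi(h_j)\big]=\tfrac12x_i\big(\psi(h_j)-\psi(h_j-2x_iA_{ij})\big)=A_{ij}\psi'(h_j)+R_{ij},\qquad|R_{ij}|\leq2A_{ij}^2.
\]
Hence, by \eqref{eq:kappa} and \eqref{eq:bounds},
\[
\sum_{i}w_i\,\partial_iS_1=p\sum_iw_ih_i-\sum_{i,j}w_iA_{ij}\psi'(h_j)-\sum_{i,j}w_iR_{ij}\leq N(p+\kappa+\kappa^2).
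\]
Substituting in \eqref{eq:second} and using $\kappa\leq1+\kappa^2$ proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:slope}}\label{sec:pfslope}

By \eqref{eq:model}, each of the at most $2^N$ configurations with $\beta H_N\leq cN$ has probability at most $2^{-N}e^{cN-F_N(\beta)}$. So, by \eqref{eq:constants} and Markov's inequality,
\begin{equation}\label{eq:energy}
\p_\beta(\beta H_N\leq cN)\leq e^{-cN}\qquad\text{and}\qquad\p_\beta(1+\kappa^2>cL)\leq\frac{1+K}{cL}.
\end{equation}
Next, for every real $u$,
\[
|u|\leq\frac{1+u^2}{L}+L\cosh^2(2L)\,u^2\sech^2(2u).
\]
Indeed, the first term suffices if $|u|\leq1/L$ or $|u|\geq L$. Otherwise $|u|\leq Lu^2$ and $\cosh(2u)\leq\cosh(2L)$, so the second term suffices. Summing this inequality over $u=h_1,\ldots,h_N$ and using \eqref{eq:kappa},
\[
p\beta H_N=\sum_ix_ih_i\leq\sum_i|h_i|\leq\frac{N(1+\kappa^2)}{L}+L\cosh^2(2L)\,V.
\]
Outside the two events in \eqref{eq:energy}, it follows that $L\cosh^2(2L)\,V>pcN-cN\geq cN$. \qed

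\section{Proof of Corollary \ref{cor:sparse}}\label{sec:pfcor}

Section \ref{sec:proof} uses the function $\kappa$ and the hypotheses of the theorem only through \eqref{eq:kappa} and \eqref{eq:constants}. It is therefore enough to verify these for a different choice of $\kappa$.

Put $\rho_i:=(p-1)\,p!\,\beta d_i$ and $\kappa:=(\frac1N\sum_i\rho_i^2)^{1/2}$, which is bounded by assumption. Since $\sum_j|J_{ij}(\bm x)|\leq(p-1)!\,d_i$, we have $\sum_j|A_{ij}|\leq\rho_i$ at every $\bm x$. Consequently
\[
|h_i|\leq\rho_i,\qquad\sum_jA_{ij}^2\leq\rho_i^2,\qquad\sum_{i,j}|A_{ij}|\leq\sum_i\rho_i\leq N\kappa,
\]
and \eqref{eq:kappa} follows.

It remains to bound $F_N(\beta)$ from below. Let $\theta:=p!\,\beta$ and $x_e:=\prod_{i\in e}x_i$, so that $\beta H_N=\theta\sum_{e\in E_N}x_e$. Every monomial in the spins has mean $0$ or $1$ under the uniform distribution. Expanding the product below and keeping only its first term therefore gives
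\[
e^{F_N(\beta)}=2^{-N}\sum_{\bm x\in\cC_N}\prod_{e\in E_N}(\cosh\theta+x_e\sinh\theta)\geq(\cosh\theta)^{|E_N|}.
\]
As $\liminf_N|E_N|/N>0$, this establishes \eqref{eq:constants}. \qed

\end{document}
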